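\documentclass[journal]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\win}{\mathsf{win}}

\begin{document}

\title{Probing Shamir's Secret Sharing\\ Over Large Prime Fields:\\ A Square-Root Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shamir's secret sharing over a prime field withstands one bit of leakage per share when its threshold $t$ is a constant fraction of the number $n$ of parties. How small $t$ can be is open. The known attack on polynomial thresholds needs a small field, and over large fields the known attacks have advantage exponentially small in $t$. We show that a large field does not protect the standard scheme, whose evaluation points are $1,\ldots,n$. For every prime $p>n$, the least significant bits of the shares reveal that of a random secret, with probability $1-o(1)$, whenever $t=o(\sqrt{n/\log n})$. Conversely, over large fields, leaking any one bit position of all the shares is harmless once $t\geq C\sqrt{n\log n}$. More generally, for a window of $w$ adjacent bits the critical threshold is $\sqrt{nw}$, up to a logarithmic factor.
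\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Background}

In Shamir's scheme~\cite{Shamir}, a dealer hides a secret $s$ as the constant term of a random polynomial $P$ of degree less than $t$, and hands $P(i)$ to party $i$, for $i=1,\ldots,n$. In a \emph{local leakage} attack, the adversary learns a few bits about each of the $n$ shares.

Repair schemes for Reed-Solomon codes are attacks of this kind. Over suitable binary extension fields, the scheme of Guruswami and Wootters~\cite{GW} recovers the secret from a one-bit trace of each share. Prime fields have no such traces. Benhamouda, Degwekar, Ishai, and Rabin~\cite{BDIR} conjectured that over these fields one-bit leakage is harmless whenever $t\geq cn$, for any constant $c>0$, and this was recently proved~\cite{AnyRate}.

The next question is where resilience ends. Nielsen and Simkin~\cite{NS} gave an attack for $t$ up to about $n/\log p$, which says nothing when the prime $p$ is large. The parity attack~\cite{MNPSW,Additive} works over large fields, but its advantage decays exponentially in $t$, so it is noticeable only for $t=O(\log n)$. These results leave open whether a sufficiently large field makes the scheme resilient at a polylogarithmic threshold.

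The question remains even when the leaked bits are simply binary digits of the shares. Against such \emph{physical-bit} leakage, random evaluation points in a large field are secure already at threshold two~\cite{MNPSW}. Deciding whether given points are secure is a problem raised by Hwang \emph{et al.}~\cite{HMNY}, who treated schemes with $t=n$. As far as we know, the critical threshold of the standard points $1,\ldots,n$ had not been located even for the least significant bit.

\subsection{Our Contribution}

We first show that no choice of field makes the standard scheme resilient at threshold $o(\sqrt{n/\log n})$ (Theorem~\ref{thm:attack}). The attack reads the least significant bit of every share and distinguishes two secrets with advantage $1-o(1)$. This raises the field-independent lower bound on the threshold for one-bit local leakage from logarithmic to polynomial in $n$.

We then prove a converse (Theorem~\ref{thm:resilience}). Together, the two theorems determine the critical threshold over large fields, up to a logarithmic factor, when the same bits are probed in every share. It is about $\sqrt{nw}$ for a window of $w$ adjacent bits, wherever that window lies. The required field size is also optimal, up to logarithmic factors in $\log p$. The exponent $1/2$ persists for every balanced Boolean leakage function that is well approximated by a function of small Fourier $\ell_1$-norm.

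\begin{table}[htb]
\centering
\tabcolsep=0.1cm
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Leakage} & \textbf{Threshold} & \textbf{Outcome} & \textbf{Reference}\\
\hline\hline
arbitrary & $t\geq cn$ & resilient & \cite{AnyRate}\\
\hline
arbitrary & $t=o(n/\log p)$ & broken & \cite{NS}\\
\hline
lowest bit & $t=o(\sqrt{n/\log n})$ & broken, all $p$ & Thm.~\ref{thm:attack}\\
\hline
one common position & $t\geq C\sqrt{n\log n}$ & resilient, large $p$ & Cor.~\ref{cor:windows}\\
\hline
\end{tabular}
\caption{One bit of leakage per share, with evaluation points $1,\ldots,n$.}
\end{table}

The attack applies in the general local leakage model, but the converse does not. It covers neither arbitrary leakage functions nor a different bit position for each of the $n$ parties. In those models we obtain only the lower bound.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the model and recalls how entropy yields an attack over small fields. The new attack is in Section~\ref{sec:attack}, and the converse is in Section~\ref{sec:resilience}. Open problems and a comparison with earlier work follow in Section~\ref{sec:conclusions}.

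\section{Leakage From Shamir's Secret Sharing}
\label{sec:prelim}

\subsection{Definitions and Notation}

Throughout, $p$ is prime and $2\leq t\leq n<p$. We identify $\Fp$ with $\{0,\ldots,p-1\}$. The logarithm $\log$ and the Shannon entropy $H$ are to base two. For real $z$, we write $\{z\}$ for its fractional part, $\|z\|$ for its distance to $\Z$, and $\chi(z)=\exp(2\pi\sqrt{-1}\,z)$.

The \emph{shares} of $s\in\Fp$ are $P(1),\ldots,P(n)$, where $P\in\Fp[x]$ is uniform subject to $\deg P<t$ and $P(0)=s$. For a function $f$ on $\Fp$, put
\[
L_i=f(P(i))\quad(0\leq i\leq n),\qquad L=(L_1,\ldots,L_n).
\]
The adversary sees $L$. The \emph{insecurity} $\Delta(f)$ is the largest total variation distance between the distributions of $L$ for two secrets. Whenever entropies appear, the secret is uniform, so that $P$ is uniform among all polynomials of degree less than $t$.

The \emph{window} of width $w\geq1$ at position $j\geq0$ is
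\[
\win_{j,w}(x)=\lfloor x/2^j\rfloor \bmod 2^w,
\]
where we always assume $2^j\leq p$. Thus $\win_{0,1}$ is the least significant bit. A $w$-bit function $f\colon\Fp\to\{0,\ldots,2^w-1\}$ is \emph{balanced} if it takes each value at least $p/2^{w+1}$ times. A window takes each value at least $2^j\lfloor p/2^{j+w}\rfloor$ times, so it is balanced if $2^{j+w}\leq p$.

\subsection{Smooth Leakage Functions}

The role that traces play over extension fields is taken here by the \emph{phases} $\gamma x/p \bmod 1$, for $\gamma\in\Fp$. We consider functions that can usually be read off from approximations to a few phases.

\begin{definition}
\label{def:smooth}
Let $D\geq1$ be an integer and $\eta,\delta\in(0,1]$. A function $f$ on $\Fp$ is \emph{$(D,\eta,\delta)$-smooth} if there are frequencies $\gamma_1,\ldots,\gamma_D\in\Fp$ and a set $\G\subseteq\Fp$ with $|\G|\geq(1-\delta)p$ such that $f(x)=f(x')$ whenever $x,x'\in\G$ and
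\[
\|\gamma_d(x-x')/p\|\leq\eta\quad\text{for } d=1,\ldots,D.
\]
\end{definition}

\begin{lemma}
\label{lem:windows}
For every $\delta\in(0,1]$, the function $f=(\win_{j_1,w},\ldots,\win_{j_b,w})$ is $(b+1,\eta,\delta)$-smooth with $\eta=\delta/(17b2^w)$.
\end{lemma}
\begin{proof}
Take the frequencies $\gamma_d=\lfloor p/2^{j_d+w}\rfloor$ for $d\leq b$, and $\gamma_{b+1}=1$. Put $\tau=2^{w+1}\eta$. Let $\G$ consist of those $x$ with
\[
x<(1-\eta)p\quad\text{and}\quad \big\|(x+\tfrac12)/2^{j_d}\big\|>\tau\ \text{ for all } d\leq b.
\]
The first condition excludes at most $\eta p$ elements. For the second, fix $d$ and write $j=j_d$. At most $2\tau2^j$ integers $\rho\geq0$ satisfy $\rho+\frac12\leq\tau2^j$. By symmetry, at most $4\tau2^j$ residues modulo $2^j$ are excluded, and each has at most $2p/2^j$ representatives. The excluded fraction is therefore at most $\eta+8b\tau\leq\delta$.

Let $x,x'\in\G$ satisfy the inequalities of Definition~\ref{def:smooth}. Since $|x-x'|<(1-\eta)p$, the inequality for $\gamma_{b+1}$ gives $|x-x'|\leq\eta p$. Writing $p/2^{j+w}=\gamma_d+r$ with $0\leq r<1$, we see that
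\[
\frac{x-x'}{2^{j+w}}=\frac{\gamma_d(x-x')}{p}+r\,\frac{x-x'}{p}
\]
is within $2\eta$ of an integer. So $(x+\frac12)/2^j$ and $(x'+\frac12)/2^j$ differ by a multiple of $2^w$ plus an error of at most $\tau$. As $x\in\G$, their integer parts agree modulo $2^w$. These integer parts are $\lfloor x/2^j\rfloor$ and $\lfloor x'/2^j\rfloor$.
\end{proof}

A second family of examples comes from a standard sampling argument (cf.~\cite{BS}).

\begin{lemma}
\label{lem:spectral}
Let $A\geq1$, $\delta\in(0,1]$, and $f\colon\Fp\to\{0,1\}$. Suppose that $g(x)=\sum_\gamma c_\gamma\chi(\gamma x/p)$ has $\sum_\gamma|c_\gamma|\leq A$, and that $|f-g|\leq1/4$ outside a set of density $\delta/2$. Then $f$ is $(D,1/(26A),\delta)$-smooth with $D=\lceil128A^2\ln(4/\delta)\rceil$.
\end{lemma}
\begin{proof}
We may assume $A_0=\sum_\gamma|c_\gamma|>0$. Draw $\gamma_1,\ldots,\gamma_D$ independently with probabilities $|c_\gamma|/A_0$, and set
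\[
\tilde g(x)=\frac{A_0}{D}\sum_{d=1}^D\mathrm{Re}\Big(\frac{c_{\gamma_d}}{|c_{\gamma_d}|}\chi(\gamma_dx/p)\Big).
\]
For each $x$, Hoeffding's inequality shows that $|\tilde g(x)-\mathrm{Re}\,g(x)|>1/8$ with probability at most $2\exp(-D/(128A^2))\leq\delta/2$. Hence, for some draw, $|f-\tilde g|\leq3/8$ on a set $\G$ of density at least $1-\delta$. If the phases of $x,x'\in\G$ are within $1/(26A)$, then $|\tilde g(x)-\tilde g(x')|\leq2\pi/26<1/4$. Thus $|f(x)-f(x')|<1$.
\end{proof}

\subsection{The Entropy Attack Over Small Fields}

The leakage cannot have more entropy than the dealer's polynomial. This is the principle behind the attack of Nielsen and Simkin~\cite{NS}. For consecutive points it takes a simple form, because $L_0,\ldots,L_n$ is a stationary sequence.

\begin{lemma}
\label{lem:stationary}
For every $f$, we have $H(L_0\mid L)\leq H(L_0,\ldots,L_n)/(n+1)$.
\end{lemma}
\begin{proof}
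The polynomials $P(x)$ and $P(x+i)$ have the same distribution. Hence, for $0\leq i\leq n$,
\begin{align*}
H(L_i\mid L_{i+1},\ldots,L_n)&=H(L_0\mid L_1,\ldots,L_{n-i})\\
&\geq H(L_0\mid L).
\end{align*}
Sum over $i$ and apply the chain rule.
\end{proof}

\begin{lemma}
\label{lem:distance}
If $f$ is a balanced $w$-bit function, then $\Delta(f)\geq1-4H(L_0\mid L)/w$.
\end{lemma}
\begin{proof}
Put $K=2^w$ and $h=H(L_0\mid L)$. Fix a value $\ell$ of $L$, and list the conditional probabilities of the values of $L_0$ as $q_1\geq\cdots\geq q_K$. Since $q_r\leq1/r$ and the logarithm is concave,
\begin{align*}
H(L_0\mid L=\ell)&\geq\sum_r q_r\log r\geq\frac{w}{K-1}\sum_r(r-1)q_r\\
&=\frac{w}{K-1}\sum_{r<r'}\min(q_r,q_{r'}).
\end{align*}
Average over $\ell$. Among the $K(K-1)/2$ pairs of values, some pair $v\neq v'$ satisfies
\[
\sum_\ell\ \min_{u\in\{v,v'\}}\Pr[L_0=u,\ L=\ell]\leq\frac{2h}{Kw}.
\]
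Each value has probability at least $1/(2K)$. So the distributions of $L$ given $L_0=v$ and given $L_0=v'$ are at distance at least $1-4h/w$. Both are mixtures of the distributions for fixed secrets, and the claim follows by convexity.
\end{proof}

As $H(L_0,\ldots,L_n)\leq t\log p$, every balanced $w$-bit function satisfies
\begin{equation}
\label{eq:small}
\Delta(f)\geq1-\frac{4t\log p}{nw}.
\end{equation}

\section{Attacking Thresholds Below the Square Root}
\label{sec:attack}

\subsection{General Idea}

We want to replace $t\log p$ in~\eqref{eq:small} by a quantity that does not involve $p$. Expand $P$ in the basis $\binom{x}{k}$. A phase of $P(i)$ is then a combination of the phases of the $t$ coefficients, with integer weights at most $\binom nk$. To approximate the phases of all the shares, it suffices to know about $k\log n$ bits of the phase of the $k$th coefficient. This is about $t^2\log n$ bits in all, however large $p$ is. When that is much less than $n$, Lemma~\ref{lem:stationary} makes $L_0$ predictable.

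\subsection{An Attack for Every Prime}

\begin{lemma}[Entropy Lemma]
\label{lem:entropy}
If a $w$-bit function $f$ is $(D,\eta,\delta)$-smooth, then
\[
H(L_0\mid L)\leq\frac Dn\Big(\frac{t^2}{2}\log\frac{5n}{t}+t\log\frac{2t}{\eta}\Big)+\delta\Big(w+\log\frac e\delta\Big).
\]
\end{lemma}
\begin{proof}
Since $t<p$, we can write $P(x)=\sum_{k<t}a_k\binom xk$ with $a_k\in\Fp$. Put $N_k=\lceil t\binom nk/\eta\rceil$, and give $P$ the label
\[
V=\big(\lfloor N_k\{\gamma_da_k/p\}\rfloor\big)_{1\leq d\leq D,\ 0\leq k<t}.
\]
We have $N_k\leq2t\binom nk/\eta$. Also $\binom nk\leq(en/k)^k$ for $k\geq1$, and $x\log(en/x)$ is increasing on $(0,n]$. Hence
\[
\sum_{k<t}\log\binom nk\leq\int_0^tx\log\frac{en}{x}\,dx=\frac{t^2}{2}\log\frac{e^{3/2}n}{t},
\]
and therefore
\begin{equation}
\label{eq:label}
H(V)\leq D\Big(\frac{t^2}{2}\log\frac{5n}{t}+t\log\frac{2t}{\eta}\Big).
\end{equation}

If $P$ and $P'$ have the same label, then for all $d$ and all $0\leq i\leq n$,
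\[
\Big\|\frac{\gamma_d(P(i)-P'(i))}{p}\Big\|\leq\sum_{k<t}\binom ik\frac1{N_k}\leq\eta.
\]
So $V$ determines $L_i$ on the event $P(i)\in\G$. Since $P(i)$ is uniform, this event fails with some probability $\delta'\leq\delta$. Its indicator has entropy at most $\delta'\log(e/\delta')\leq\delta\log(e/\delta)$. Consequently
\begin{equation}
\label{eq:residual}
H(L_i\mid V)\leq\delta\log(e/\delta)+\delta w.
\end{equation}
Finally, $H(L_0,\ldots,L_n)\leq H(V)+\sum_{i=0}^nH(L_i\mid V)$. Insert~\eqref{eq:label} and~\eqref{eq:residual}, and apply Lemma~\ref{lem:stationary}.
\end{proof}

\begin{theorem}
\label{thm:attack}
Let $f=\win_{j,w}$ with $2^{j+w}\leq p$. Then
\[
H(L_0\mid L)\leq\frac{5t^2\log(5n/t)+3tw}{n}
\]
and
\[
\Delta(f)\geq1-\frac{20t^2\log(5n/t)}{nw}-\frac{12t}{n}.
\]
In particular, if $t=o(\sqrt{n/\log n})$, then the least significant bit has insecurity $1-o(1)$, uniformly over all primes $p>n$.
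\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:windows} with $b=1$ and $\delta=t/n$, so that $D=2$ and $2t/\eta=34n2^w$. With $u=t\log(5n/t)$, Lemma~\ref{lem:entropy} gives
\[
nH(L_0\mid L)\leq tu+2t\log(34n)+t\log(en/t)+3tw.
\]
The quantity $u$ increases with $t$ on $[2,n]$, so $u\geq2\log(5n/2)$. As $34n\leq(5n/2)^3$ for $n\geq2$, the second term is at most $3tu$. The third is at most $tu$. This proves the first bound, and Lemma~\ref{lem:distance} gives the second.
\end{proof}

\begin{remark}
For $w=1$, guessing the likelier value of $L_0$ given $L$ fails with probability at most $H(L_0\mid L)/2$, because a bit that equals one with probability $q$ has entropy at least $2\min(q,1-q)$. In coding terms, the lowest bit of an erased symbol of a random Reed-Solomon codeword can be repaired from the lowest bits of the other symbols, with error $O(t^2\log n/n)$. The guessing rule is not claimed to be efficient.
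\end{remark}

\section{Protecting Thresholds Above the Square Root}
\label{sec:resilience}

\subsection{Resilience to Smooth Leakage}

\begin{theorem}
\label{thm:resilience}
Let $f$ be $(D,\eta,\delta)$-smooth, with values in any set. Put
\[
\Lambda=D\log n+\log\frac1{\eta\delta},\qquad T=30D\sqrt{n\Lambda}.
\]
If $T\leq t\leq n$ and $\log p\geq T\log n$, then $\Delta(f)\leq4n\delta$. Moreover, for each secret, $L$ is within distance $4n\delta$ of the leakage of $n$ independent uniform field elements.
\end{theorem}

A dependence among approximate phases comes from a dual codeword whose entries are small integer combinations of the frequencies. We show that no such nonzero codeword exists. We first exclude dual codewords with small integer entries, and then use a Wronskian to eliminate the frequencies.

For $B=\sum_ib_ix^i\in\Z[x]$, let $|B|_1=\sum_i|b_i|$. This norm is submultiplicative. Let $\theta=x\frac{d}{dx}$. We say that $G=\sum_ig_ix^i\in\Fp[x]$ has \emph{order at least $u$} if
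\[
(\theta^jG)(1)=\sum_ig_i\,i^j=0\quad\text{for }0\leq j<u,
\]
where $0^0=1$. In that case $\theta G$ has order at least $u-1$. By the Leibniz rule, every multiple of $G$ has order at least $u$.

The next lemma is a version modulo $p$ of the bound of Borwein, Erd\'elyi, and K\'os~\cite{BEK} on the multiplicity of a zero at $1$. We include a proof with explicit constants.

\begin{lemma}
\label{lem:order}
Let $N,m\geq1$ be integers, let $k=m\lceil e\sqrt{N/m}\,\rceil$, and suppose $p>e^mN^k$. If $B\in\Z[x]$ is nonzero, $\deg B\leq N$, and $|B|_1\leq e^m$, then $B\bmod p$ does not have order at least $k+1$.
\end{lemma}
\begin{proof}
Suppose it does. For $0\leq j\leq k$, the integer $\sum_ib_ii^j$ is divisible by $p$ and has absolute value less than $p$, so it is zero. Let $i_0$ be the least index with $b_{i_0}\neq0$. Every real polynomial $Q$ of degree at most $k$ then satisfies
\begin{equation}
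\label{eq:annihilate}
\sum_ib_iQ(i-i_0)=0.
\end{equation}

Put $a=\lceil e\sqrt{N/m}\,\rceil$, let $\mathsf T_a$ be the Chebyshev polynomial of degree $a$, and define
\begin{align*}
g(x)&=\frac{N\big(1-\mathsf T_a(1-2x/N)\big)}{2a^2x},\\
Q(x)&=g(x)^m\prod_{j=1}^m\Big(1-\frac xj\Big).
\end{align*}
Since $\mathsf T_a(1)=1$ and $\mathsf T_a'(1)=a^2$, the function $g$ is a polynomial of degree $a-1$ with $g(0)=1$. Since $|\mathsf T_a|\leq1$ on $[-1,1]$, we have $0\leq g(x)\leq N/(a^2x)$ on $(0,N]$.

Thus $\deg Q=k$, $Q(0)=1$, and $Q(1)=\cdots=Q(m)=0$. For integers $m<i\leq N$,
\[
|Q(i)|\leq\Big(\frac{N}{a^2i}\Big)^m\binom{i-1}{m}\leq\Big(\frac{eN}{a^2m}\Big)^m\leq e^{-m}.
\]
Now~\eqref{eq:annihilate} yields $1\leq|b_{i_0}|\leq e^{-m}(|B|_1-1)<1$, a contradiction.
\end{proof}

For the next two lemmas, fix integers $D,M\geq1$ and set
\begin{equation}
\label{eq:parameters}
\begin{gathered}
N=Dn,\qquad m=\big\lceil D\ln(2DMn^{D+1})\big\rceil,\\
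k=m\big\lceil e\sqrt{N/m}\,\big\rceil.
\end{gathered}
\end{equation}
We assume that
\begin{equation}
\label{eq:conditions}
t\geq k+D\qquad\text{and}\qquad p>e^mN^k.
\end{equation}
The frequencies $\gamma_1,\ldots,\gamma_D\in\Fp$ are arbitrary.

\begin{lemma}[Wronskian Lemma]
\label{lem:wronskian}
Let $F_1,\ldots,F_D\in\Z[x]$ have degree at most $n$ and $|F_d|_1\leq2nM$. If $G=\sum_d\gamma_dF_d\in\Fp[x]$ has order at least $t$, then $G=0$.
\end{lemma}
\begin{proof}
Suppose $G\neq0$. Let $\mathcal V$ be the $\Fp$-span of the reductions of the $F_d$. After renumbering, the reductions of $F_1,\ldots,F_r$ form a basis of $\mathcal V$, where $1\leq r\leq D$. Consider
\[
W=\det\big(\theta^jF_d\big)_{0\leq j<r,\ 1\leq d\leq r}\in\Z[x].
\]
Its degree is at most $N$. Since $|\theta^jF_d|_1\leq n^j|F_d|_1$,
\[
|W|_1\leq r!\,(2nM)^r\,n^{r(r-1)/2}\leq(2DMn^{D+1})^D\leq e^m.
\]

Modulo $p$, a change of basis of $\mathcal V$ multiplies this determinant by a nonzero constant. We use two bases.

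First take a basis of monic polynomials with distinct degrees $n_1,\ldots,n_r$. The coefficient of $x^{n_1+\cdots+n_r}$ in its determinant is the Vandermonde determinant $\det(n_d^j)$. This is nonzero in $\Fp$, because $n_d\leq n<p$. Hence $W\neq0$.

Next take a basis that contains $G$. Every entry of the column of $G$ has order at least $t-(r-1)\geq k+1$. Expanding along this column shows that $W\bmod p$ has order at least $k+1$. This contradicts Lemma~\ref{lem:order}.
\end{proof}

We now blur the phases with noise that has no high Fourier modes. The Fej\'er density on $\R/\Z$ is
\[
\kappa(z)=\sum_{|a|<M}\Big(1-\frac{|a|}{M}\Big)\chi(az)=\frac{\sin^2(\pi Mz)}{M\sin^2(\pi z)}.
\]
It satisfies $\kappa(z)\leq1/(4M\|z\|^2)$. So a random variable $Z$ with this density has
\begin{equation}
\label{eq:tail}
\Pr\big[\|Z\|>\eta/2\big]\leq\frac1{M\eta}.
\end{equation}

\begin{lemma}[Hiding Lemma]
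\label{lem:hiding}
Let $X=(X_1,\ldots,X_n)$ be either the vector of shares of a fixed secret or a uniform element of $\Fp^n$. Let the $Z_{i,d}$ have density $\kappa$ and be independent of each other and of $X$. Then the joint distribution of
\[
Y_{i,d}=\gamma_dX_i/p+Z_{i,d}\bmod1\quad(1\leq i\leq n,\ 1\leq d\leq D)
\]
is the same in all these cases.
\end{lemma}
\begin{proof}
We compare Fourier coefficients. For integers $a_{i,d}$, put $\xi_i=\sum_da_{i,d}\gamma_d\in\Fp$. Then
\[
\mathbb E\,\chi\Big(\sum_{i,d}a_{i,d}Y_{i,d}\Big)=\mathbb E\,\chi\Big(\sum_i\frac{\xi_iX_i}{p}\Big)\prod_{i,d}\mathbb E\,\chi(a_{i,d}Z_{i,d}).
\]
The product does not depend on $X$, and it vanishes unless all $|a_{i,d}|<M$. Assume these bounds. If $\xi=0$, the first factor is $1$ in every case. If $\xi\neq0$, it is $0$ for uniform $X$, and we must show that it is also $0$ for shares.

The nonconstant coefficients of $P$ are independent and uniform. So the first factor vanishes unless
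\begin{equation}
\label{eq:check}
\sum_{i=1}^n\xi_i\,i^j=0\quad\text{for }1\leq j<t.
\end{equation}
Put $F_d=\sum_{i=1}^na_{i,d}(x^i-1)$, so that $|F_d|_1\leq2nM$ and
\[
G=\sum_d\gamma_dF_d=\sum_{i=1}^n\xi_i(x^i-1).
\]
We have $G(1)=0$, so~\eqref{eq:check} says that $G$ has order at least $t$. Lemma~\ref{lem:wronskian} would then force $G=0$, that is, $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resilience}]
Take $M=\lceil D/(\eta\delta)\rceil\leq2D/(\eta\delta)$ in~\eqref{eq:parameters}. We first verify~\eqref{eq:conditions}. We have $\Lambda\geq D$, and $T\leq n$ implies $\Lambda\leq n$. In particular $N\leq n^2$. Next,
\begin{align*}
\ln(2DMn^{D+1})&\leq2\ln(2D)+\ln\frac1{\eta\delta}+(D+1)\ln n\\
&\leq4\Lambda.
\end{align*}
Write $S=D\sqrt{n\Lambda}$. Then $m\leq5D\Lambda\leq5S$, and
\[
k\leq e\sqrt{Nm}+m\leq(e\sqrt5+5)S<11.1\,S.
\]
Thus $k+D<13S\leq t$. Also
\[
\log(e^mN^k)\leq1.45\,m+2k\log n<30S\log n\leq\log p.
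\]
So Lemma~\ref{lem:hiding} applies to the frequencies of $f$.

Decode $Y_i=(Y_{i,d})_d$ as follows. Find the least $x\in\G$ with $\|Y_{i,d}-\gamma_dx/p\|\leq\eta/2$ for all $d$, and output $\tilde L_i=f(x)$. If there is no such $x$, output a fixed value.

Suppose that $X_i\in\G$ and $\|Z_{i,d}\|\leq\eta/2$ for all $d$. Then such an $x$ exists, and its phases are within $\eta$ of those of $X_i$. Hence $\tilde L_i=f(X_i)$. Each $X_i$ is uniform, because $t\geq2$. By~\eqref{eq:tail},
\[
\Pr[\tilde L_i\neq f(X_i)]\leq\delta+\frac{D}{M\eta}\leq2\delta.
\]
Therefore $(f(X_i))_i$ is within distance $2n\delta$ of $(\tilde L_i)_i$. By Lemma~\ref{lem:hiding}, the latter has the same distribution for every secret and for uniform $X$. Both claims follow from the triangle inequality.
\end{proof}

\subsection{The Critical Threshold}

\begin{corollary}
\label{cor:windows}
There is an absolute constant $C$ with the following property. Let $f$ consist of any $b$ windows of width $w$, let $0<\varepsilon<1$, and put
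\[
T'=Cb\sqrt{n\big(w+b\log n+\log(1/\varepsilon)\big)}.
\]
If $T'\leq t\leq n$ and $\log p\geq T'\log n$, then $\Delta(f)\leq\varepsilon$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:windows} with $\delta=\varepsilon/(4n)$. Then $D=b+1$ and $1/(\eta\delta)=272\,b2^wn^2/\varepsilon^2$. So $\Lambda=O(w+b\log n+\log(1/\varepsilon))$ in Theorem~\ref{thm:resilience}.
\end{proof}

The adversary here receives all $b$ windows of all the shares. The corollary therefore also covers party-dependent, adaptive, and joint leakage from those windows.

\begin{corollary}
\label{cor:threshold}
Let $f=\win_{j,w}$ with $w\leq n$ and $2^{j+w}\leq p$.
\begin{itemize}
\item[(a)] If $t\leq c\sqrt{nw/\log n}$ with $c>0$, then $\Delta(f)\geq1-60c^2-12c$.
\item[(b)] Put $T''=C'\sqrt{n(w+\log n)}$, for a suitable absolute constant $C'$. If $t\geq T''$ and $\log p\geq T''\log n$, then $\Delta(f)\leq1/n$.
\end{itemize}
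\end{corollary}
\begin{proof}
Part (a) follows from Theorem~\ref{thm:attack}, since $\log(5n/t)\leq3\log n$ and $t/n\leq c$. Part (b) is Corollary~\ref{cor:windows} with $b=1$ and $\varepsilon=1/n$.
\end{proof}

\begin{remark}
The two thresholds differ by a factor $O(\log n)$, and by $O(\sqrt{\log n})$ when $w\geq\log n$. The condition on $p$ cannot be weakened much. By~\eqref{eq:small}, insecurity at most $1/2$ requires $\log p\geq nw/(8t)$. At $t=\lceil T''\rceil$, this is within a factor $O(\log^2n)$ of the condition in (b).
\end{remark}

\begin{corollary}
\label{cor:spectral}
Fix $\beta>0$ and let $n\to\infty$. Let $f\colon\Fp\to\{0,1\}$ be balanced and satisfy the hypothesis of Lemma~\ref{lem:spectral} with $A=n^{o(1)}$ and $\delta=n^{-2}$. If $t\leq n^{1/2-\beta}$, then $\Delta(f)\to1$. If both $t$ and $\log p$ are at least $n^{1/2+\beta}$, then $\Delta(f)\to0$.
\end{corollary}
\begin{proof}
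By Lemma~\ref{lem:spectral}, $f$ is $(D,\eta,n^{-2})$-smooth with $D$ and $1/\eta$ both $n^{o(1)}$. The first claim follows from Lemmas~\ref{lem:entropy} and~\ref{lem:distance}. The second follows from Theorem~\ref{thm:resilience}, in which $T=n^{1/2+o(1)}$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

\subsection{Open Problems}

The standard Shamir scheme needs a threshold of order at least $\sqrt{n/\log n}$ to withstand one leaked bit per share, whatever the prime. Over large fields, this is sharp up to a logarithmic factor for probes at a common position. We leave the following questions.
\begin{itemize}
\item[(P1)] Does threshold $n^{1/2+o(1)}$ suffice against arbitrary one-bit leakage over large fields? We do not know this even when each party leaks one physical bit at its own position, since our bound grows with the number of distinct frequencies.
\item[(P2)] Where between $\sqrt{n/\log n}$ and $\sqrt{n\log n}$ is the critical threshold for the least significant bit?
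\item[(P3)] When $\log p$ is much smaller than $\sqrt n$, is that threshold $n/\log p$, up to logarithmic factors?
\item[(P4)] Can the attack be carried out in polynomial time for $t=n^{\Omega(1)}$?
\end{itemize}

\subsection{Related Works and Comparison}

For arbitrary one-bit leakage, the first resilience theorem required $t\geq0.907n$~\cite{BDIR}. Later improvements include $0.69n$ by Klein and Komargodski~\cite{KK}. Rates below one half were reached by Nguyen~\cite{Nguyen}, by Sun and Wootters~\cite{SW}, and by Zhang, Wang, and Kong~\cite{ZWK}, and every constant rate in~\cite{AnyRate}. These results allow more general leakage and evaluation points than Theorem~\ref{thm:resilience}. Theorem~\ref{thm:attack} shows that no result valid for all evaluation points can reach $t=o(\sqrt{n/\log n})$, under any assumption on the size of $p$.

The closest attack is that of Nielsen and Simkin~\cite{NS}. It applies to general schemes and compares the total leakage with the size of the shares. We use the same principle, with the share size replaced by the bound of Lemma~\ref{lem:entropy}. This reaches larger thresholds as soon as $\log p\gg\sqrt{n\log n}$. That polynomial sequences modulo one produce few patterns is a known phenomenon in symbolic dynamics; see Arnoux and Mauduit~\cite{AM}. Approximate phases also underlie the prime-field repair schemes of Con and Tamo~\cite{CT} and of Con, Shutty, Tamo, and Wootters~\cite{CSTW}, which recover an entire symbol.

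For physical-bit leakage, the analyses in~\cite{MNPSW,HMNY} let the position vary from party to party, but concern random points or $t=n$. Comparing~\cite{MNPSW} with Theorem~\ref{thm:attack} shows how much the points matter. Over a large field, threshold two suffices for random points, whereas the points $1,\ldots,n$ need $n^{1/2-o(1)}$.

Fourier analysis over the dual code is the standard tool in this area since~\cite{BDIR}. Lemma~\ref{lem:order} is due in substance to~\cite{BEK}, and Wronskians are a classical way to bound vanishing orders in a space of polynomials, used for instance in~\cite{GK}. In our proof the Wronskian serves to remove frequencies that may be arbitrarily large, leaving a polynomial with small integer coefficients.

\end{document}
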